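\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sol}{Sol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Coupled Benjamin-Ono systems]{Low regularity well-posedness for coupled \\ Benjamin-Ono type systems}
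\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study coupled Benjamin-Ono and intermediate long wave equations on the line,
\[
\dt u + A \Hc \dx^2 u + \dx \big( \Lambda u + R(D) u + Q(u,u) \big) = 0,
\]
with an invertible diagonal matrix $A$ and a quadratic coupling $Q$.
We impose a structural condition, which is void if the entries of $A$ are distinct.
We prove local well-posedness in $H^s(\R)$ for $s \ge 0$, $s \ge \frac12$, or $s \ge 1$, according as the three-wave interactions are nonresonant, transversally resonant, or mass resonant.
The thresholds $\frac12$ and $1$ are optimal in this class.
Hamiltonian systems are globally well-posed in $L^2(\R)$ in the first case, and in the energy space $H^{1/2}(\R)$ in the second case if $A$ is definite.
The main tool is a noncommutative gauge transformation.
\end{abstract}

\maketitle

\section{Introduction}

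This paper concerns the Cauchy problem for the system
\begin{equation} \label{BO}
\dt u + A \Hc \dx^2 u + \dx \big( \Lambda u + R(D) u + Q(u,u) \big) = 0, \qquad u(0)=u_0,
\end{equation}
where $u=(u^1,\dots,u^n) \colon \R \times \R \to \R^n$, $D=-i\dx$, and $\Hc = -i \sgn D$ is the Hilbert transform.
The matrix $A$ is diagonal with nonzero real entries $a_1,\dots,a_n$, and $\Lambda$ is a real matrix.
The matrix symbol $R$ is bounded, $R(-\xi)=\overline{R(\xi)}$, and $\xi R(\xi)$ is bounded and Lipschitz.
Finally, $Q(y,z)^j = \sum_{k,l} c_{jkl} y^k z^l$ with real constants $c_{jkl}=c_{jlk}$.

If $n=1$, then \eqref{BO} contains the Benjamin-Ono (BO) and the intermediate long wave (ILW) equations.
Molinet et al. \cite{MST} showed that BO cannot be solved by iteration in any $H^s(\R)$.
Tao \cite{Tao04} used a gauge transformation to prove global well-posedness in $H^1(\R)$, and Ionescu and Kenig \cite{IK} reached $L^2(\R)$ (see also \cite{MP, IT}, and \cite{IS} for ILW).
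Killip et al. \cite{KLV} obtained the range $s>-\frac12$ for BO by means of complete integrability.

Systems arise when several internal wave modes interact.
Grimshaw and Zhu \cite{GZ} derived coupled equations of ILW type for strong interactions in deep fluids.
For waves on two neighboring pycnoclines, Liu et al. \cite{LKK} derived
\begin{equation} \label{LKK}
\begin{aligned}
\dt u + \alpha_1 u \dx u &= \dx \big( \gamma_1 M_1 u + \gamma_2 M_2 u - \gamma_2 M_0 v \big), \\
\dt v + \alpha_2 v \dx v &= \dx \big( \gamma_3 M_3 v + \gamma_4 M_2 v - \gamma_4 M_0 u \big),
\end{aligned}
\end{equation}
where $\gamma_i, h_i>0$, $M_i = D \coth (h_i D) - 1/h_i$ for $i=1,2,3$, and $M_0 = D/\sinh (h_2 D)$.
Albert et al. \cite{ABS} proved that \eqref{LKK} is globally well-posed for sufficiently regular data.
For the integrable spin BO equation, which is a matrix equation with a different nonlinearity, G\'erard \cite{Ger} proved global well-posedness in $H^2$.

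We recall what is known for the shallow water counterparts of \eqref{BO}, namely coupled KdV equations.
They are well-posed in the energy space and below, with thresholds that depend on the ratios of the dispersion coefficients \cite{BPST, Oh, YZ}.
Hirayama \cite{Hir} found a similar dependence for systems of quadratic derivative Schr\"odinger equations.
These results rest on iteration, which is not available for \eqref{BO}.
The scalar gauge transformation does not carry over either, since the coefficient matrices need not commute.
Moreover, different components can have resonant interactions, which BO does not have.
We know of no well-posedness result in the energy space for quadratically coupled systems of the form \eqref{BO}.

In this paper, we prove such a result for large data.
Define the matrix $B(y)$ by $B(y)z = 2Q(y,z)$.
Let $\Pi_a$ be the orthogonal projection onto $\ker (A-a)$, and regard $\Lambda_a := \Pi_a \Lambda \Pi_a$ and $B_a(y) := \Pi_a B(y) \Pi_a$ as matrices acting on this eigenspace.
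We assume that
\begin{equation} \label{H} \tag{H}
\text{$\Lambda_a$ and $B_a(y)$ are symmetric and $[\Lambda_a, B_a(y)]=0$ for all $a$ and all $y \in \R^n$.}
\end{equation}
This holds automatically if the $a_j$ are distinct.
We do not assume that $B_a(y)$ commutes with $B_a(y')$.

A triad is a triple of nonzero real numbers $\xi_1,\xi_2,\xi_3$ with sum zero.
For nonzero real $a,b,c$, we set
\[
\kappa (a,b,c) :=
\begin{cases}
0 & \text{if $a \xi_1|\xi_1| + b \xi_2|\xi_2| + c \xi_3|\xi_3| \neq 0$ for every triad}, \\
1 & \text{if $a|\xi_1| = b|\xi_2| = c|\xi_3|$ for some triad}, \\
\frac12 & \text{otherwise}.
\end{cases}
\]
These are the nonresonant, the mass resonant, and the transversally resonant case, respectively.
Let $s_\ast$ be the maximum of $\kappa(a_j,a_k,a_l)$ over all $j,k,l$ with $c_{jkl} \neq 0$, and let $s_\ast=0$ if $Q=0$.

\begin{thm} \label{WP}
Assume \eqref{H} and let $s \ge s_\ast$.
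Then \eqref{BO} is locally well-posed in $H^s(\R)$.
More precisely, for every $r>0$ there are $T, \xi_0>0$, depending on $s$ and $r$, with the following properties.
\begin{enumerate}
\item Every $u_0 \in H^\infty$ with $\| u_0 \|_{H^{s_\ast}} < r$ has a unique solution in $C([-T,T];H^\infty)$.
\item The flow map has a unique continuous extension from $\{ u_0 \in H^s \colon \| u_0 \|_{H^{s_\ast}} < r \}$ to $C([-T,T];H^s)$. Its values solve \eqref{BO} in the sense of distributions.
\item The extension is Lipschitz continuous on every bounded set of such data whose Fourier transforms coincide on $[-\xi_0,\xi_0]$.
\end{enumerate}
\end{thm}

\begin{rmk} \label{rmk:kappa}
The index $\kappa$ is symmetric in its arguments and is easy to compute.
We have $\kappa=1$ exactly when $a,b,c$ have the same sign and one of $\frac1a, \frac1b, \frac1c$ is the sum of the other two.
We have $\kappa=0$ exactly when, up to order, $a=b$ and either $c=a$ or $\frac{c}{a}<\frac12$.
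To see the latter, normalize $\xi_3=-1$.
Then $\xi_1|\xi_1|+\xi_2|\xi_2|$ takes exactly the values in $[\frac12,\infty) \setminus \{1\}$, which settles the case $a=b$.
If $a,b,c$ are distinct, the intermediate value theorem gives a resonant triad.
\end{rmk}

We now describe the proof.
Let $v$ be the part of $\Pi_a u$ with frequencies near $N \gg 1$.
The worst term in its equation is $B_a(u_{\ll N}) \dx v$.
We remove it by a gauge transformation $v \mapsto Gv$, a device that goes back to Hayashi and Ozawa \cite{HO}.
The equation $\dx G = \frac{i}{2a} G B_a(u_{\ll N})$ has no explicit solution, and the time derivative of its solution is nonlocal and hard to bound for rough $u$.
We therefore solve it exactly only for a linear wave of frequency $O(1)$.
We then multiply by one factor for each higher frequency $M$, in increasing order of $M$.
Each factor is the identity plus the primitive of $\frac{i}{2a} B_a(P_M u)$.
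Because of this ordering, the primitive falls on the higher frequency in every commutator.
The error is thus bounded in $L_x^1 L_T^\infty$ by $\ell^2$ sums alone.
The other nonresonant terms are removed by a normal form \cite{Sha}, and the resonant terms are estimated directly.

Several ingredients come from earlier work.
Gauging out the lowest frequencies, and comparing only data with the same low frequency part, are ideas of Ionescu and Kenig \cite{IK}.
Ifrim and Tataru \cite{IT} combined a partial normal form with a gauge for the scalar equation.
Tao \cite{Tao01} built a gauge by recursion over frequencies for wave maps.
As in the work of Hirayama et al. \cite{HKO} on KdV-type equations, we control the time derivative of a primitive through the equation and an integration by parts.
As there, we close the gauged equation with Strichartz, local smoothing, and maximal function estimates instead of Fourier restriction norms.

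Neither the positive thresholds nor the condition \eqref{H} can be dispensed with.
Consider
\begin{equation} \label{tri}
(\dt + a_1 \Hc \dx^2) u^1 = (\dt + a_2 \Hc \dx^2) u^2 = 0, \qquad (\dt + a_3 \Hc \dx^2) u^3 + \dx (u^1u^2) = 0.
\end{equation}
Any triple with $\kappa>0$ can be ordered so that $a_3 \notin \{ a_1,a_2 \}$.
Then \eqref{tri} satisfies \eqref{H} and $s_\ast = \kappa(a_1,a_2,a_3)$.
If instead $a_3=a_1$, then \eqref{H} fails.

\begin{prop} \label{IP}
Assume either that $\kappa := \kappa(a_1,a_2,a_3)>0$ and $s<\kappa$, or that $a_3=a_1$ and $s \in \R$.
For every $t \neq 0$ there are $H^\infty$ solutions $u_{(N)}$ of \eqref{tri} with $\| u_{(N)}(0) \|_{H^s} \to 0$ and $\| u_{(N)}(t) \|_{H^s} \to \infty$ as $N \to \infty$.
\end{prop}

We call \eqref{BO} Hamiltonian if $c_{jkl}$ is symmetric in all indices, $\Lambda$ is symmetric, and $R(\xi)$ is Hermitian.
In this case, \eqref{H} only asks for the commutation property.

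\begin{thm} \label{GWP}
Let \eqref{BO} be Hamiltonian and assume \eqref{H}.
\begin{enumerate}
\item If $s_\ast=0$, then \eqref{BO} is globally well-posed in $H^s(\R)$ for $s \ge 0$.
\item If $s_\ast=\frac12$ and all $a_j$ have the same sign, then \eqref{BO} is globally well-posed in $H^s(\R)$ for $s \ge \frac12$.
\end{enumerate}
\end{thm}

\begin{rmk}
By Remark \ref{rmk:kappa}, part (1) covers $A=aI$ and $\Lambda=0$ with any $n$ and any Hamiltonian coupling.
For $n=2$, it also covers $a_1a_2<0$.
Every Hamiltonian system with two components that satisfies \eqref{H} and $a_2/a_1 \notin \{ \frac12, 2\}$ is globally well-posed in the energy space.
In the unknowns $u/\sqrt{\gamma_2}$ and $v/\sqrt{\gamma_4}$, the system \eqref{LKK} is Hamiltonian, $\Lambda$ and $B(y)$ are diagonal, and $s_\ast=0$.
Hence \eqref{LKK} is globally well-posed in $L^2(\R)$.
\end{rmk}

\begin{rmk}
As in \cite{IK, IT}, rough solutions are unique as limits of smooth ones.
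The example \eqref{tri} is not Hamiltonian, so Proposition \ref{IP} gives optimality for the class, not for each system in it.
We do not claim that the threshold $0$ is optimal.
\end{rmk}

\subsection{Notation}

Two constants $\delta \in (0,\frac1{10}]$ and $\rho \in (1,\frac{11}{10}]$, depending only on $A$, are fixed in Lemma \ref{lem:res}.
Frequencies $K,L,M,N$ range over $\D := \{ 1,\rho,\rho^2,\dots \}$, and $M^- := M/\rho$.
Let $\chi$ be smooth and even, with $0 \le \chi \le 1$, equal to $1$ on $[-1,1]$, and supported in $[-\rho,\rho]$.
Set $\chi_1 := \chi$ and $\wt\chi_1 := \chi(\cdot/\rho)$, and for $N>1$ set
\[
\chi_N(\xi) := \chi(\xi/N) - \chi(\rho\xi/N), \qquad \wt\chi_N(\xi) := \chi(\xi/(\rho N)) - \chi(\rho^2\xi/N).
\]
Then $\wt\chi_N \chi_N = \chi_N$.
The function $\wt\chi_N$ is supported in $I_N$, where $I_1 := [-\rho^2,\rho^2]$ and $I_N := \{ N/\rho^2 \le |\xi| \le \rho^2 N \}$ for $N>1$.
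We write $P_N := \chi_N(D)$, $\wt P_N := \wt\chi_N(D)$, $P_{\le N} := \chi(D/N)$, $u_N := P_N u$, $u_{\le N} := P_{\le N}u$, and $u_{>N} := u-u_{\le N}$.
A superscript $+$ restricts a symbol to $\xi>0$.
The spectrum of a function is the support of its Fourier transform in $x$.

Space-time norms such as $L_T^q L_x^p$ and $L_x^p L_T^q$ are taken over $[0,T] \times \R$ with $0<T \le 1$.
No implicit constant depends on $T$.
We put $\Lc_a := \dt + a \Hc \dx^2$, $U_a(t) := e^{-itaD|D|}$, and
\[
J(u) := \Lambda u + R(D)u + Q(u,u).
\]
Thus \eqref{BO} reads $\Lc_{a_j} u^j = -\dx J^j(u)$.
With $\xi := \xi_1+\xi_2$, we define
\begin{gather*}
\Op_\sigma (f,g)^{\wedge} (\xi) := \frac{1}{2\pi} \int \sigma(\xi_1,\xi_2) \wh f(\xi_1) \wh g(\xi_2) \, d\xi_1, \\
\Omega = \Omega_{jkl} := a_j \xi|\xi| - a_k \xi_1|\xi_1| - a_l \xi_2|\xi_2|.
\end{gather*}

\section{Lemmas}

This section contains the linear and bilinear estimates and the bounds for $\Omega$.
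We begin with free waves.
Set
\[
\| v \|_{W_N} := \| v \|_{L_T^\infty L_x^2} + \| v \|_{L_T^2 L_x^\infty} + N^{\frac12} \| v \|_{L_x^\infty L_T^2} + N^{-\frac12} \| v \|_{L_x^2 L_T^\infty \cap L_{T,x}^\infty} + N^{-\frac14} \| v \|_{L_x^4 L_T^\infty}.
\]

\begin{lem} \label{lem:free}
If $f$ has spectrum in $I_N$, then $\| U_a(t) f \|_{W_N} \lesssim \| f \|_{L^2}$.
Suppose that $f$ and $f'$ have spectra in $I_{N_1}$ and $I_{N_2}$, where $N_1 \sim N_2 \sim N$, and that
\begin{equation} \label{trans}
\big| a|\xi_1| - a'|\xi_2| \big| \gtrsim N \quad \text{for all } \xi_1 \in I_{N_1}, \ \xi_2 \in I_{N_2}.
\end{equation}
Then $\| U_a(t) f \cdot U_{a'}(t) f' \|_{L_{T,x}^2} \lesssim N^{-\frac12} \| f \|_{L^2} \| f' \|_{L^2}$.
\end{lem}

\begin{proof}
These bounds are classical; see \cite{KPV}.
For $N=1$, the first one follows from Bernstein's inequality and the fundamental theorem of calculus in $t$.
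Let $N>1$.
We use the $L_t^4 L_x^\infty$ Strichartz estimate, the local smoothing estimate $\| |D|^{1/2} U_a(t) f \|_{L_x^\infty L_t^2} \lesssim \| f \|_{L^2}$, and Bernstein's inequality.
This leaves the two maximal function bounds.
The kernel of $U_a(t)$, smoothly localized to $|\xi| \sim N$, is $O(|t|^{-1/2})$, and it is $O(N \lr{Nx}^{-2})$ for $|x| \ge CN|t|$.
Its supremum over $|t| \le 1$ is therefore $O((N/|x|)^{1/2})$ and has $L^1$ norm $O(N)$.
Both bounds now follow from a $TT^\ast$ argument with the Hardy-Littlewood-Sobolev and Young inequalities.

For the bilinear bound, fix the signs of $\xi_1$ and $\xi_2$.
The map $(\xi_1,\xi_2) \mapsto (\xi_1+\xi_2, a\xi_1|\xi_1|+a'\xi_2|\xi_2|)$ is injective with Jacobian $\gtrsim N$ in modulus, so Plancherel's theorem applies.
\end{proof}

We need a norm that controls these quantities and is not affected by a bounded gauge.
Define
\begin{align*}
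\| r \|_{Z_N} &:= \| r \|_{L_x^2 L_T^\infty} + N \| r \|_{L_{T,x}^2}, \\
\| g \|_{Y_N} &:= \inf_{g=g_1+g_2} \big( \| g_1 \|_{L_T^1 L_x^2} + N^{-\frac12} \| g_2 \|_{L_x^1 L_T^2} \big).
\end{align*}
An $(a,N)$-atom is either a wave $U_a(t) f$ with $\| f \|_{L^2} \le 1$ and spectrum in $I_N$, or a function $r$ with $\| r \|_{Z_N} \le 1$.
We set
\[
\| v \|_{S_{a,N}} := \sup \left\{ \iint |v| \eta \colon \eta \ge 0, \ \iint |\alpha| \eta \le 1 \text{ for every $(a,N)$-atom } \alpha \right\}.
\]
This norm is monotone in $|v|$, is invariant under translations in $x$, and obeys Minkowski's integral inequality.
Atoms have norm at most $1$.
In particular, multiplication by a bounded function and convolution with an $L^1$ function are bounded on $S_{a,N}$.

\begin{lem} \label{lem:S}
If $v$ has spectrum in $[-2N,2N]$, then $\| v \|_{W_N} \lesssim \| v \|_{S_{a,N}}$.
If $v$ and $v'$ have spectra in $[-2N_1,2N_1]$ and $[-2N_2,2N_2]$, then
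\begin{equation} \label{prod}
\| v v' \|_{L_{T,x}^2} \lesssim (N_1/N_2)^{\frac12} \| v \|_{S_{a,N_1}} \| v' \|_{S_{a',N_2}}.
\end{equation}
If in addition $N_1 \sim N_2 \sim N$ and \eqref{trans} holds, then
\begin{equation} \label{bil}
\| v v' \|_{L_{T,x}^2} \lesssim N^{-\frac12} \| v \|_{S_{a,N_1}} \| v' \|_{S_{a',N_2}}.
\end{equation}
\end{lem}

\begin{proof}
Let $\varrho_N := N \lr{Nx}^{-2}$, so that $|v| \lesssim \varrho_N * |v|$.
Every atom satisfies $\| \varrho_N * |\alpha| \|_{W_N} \lesssim 1$.
For waves, this follows from Lemma \ref{lem:free}.
If $\| r \|_{Z_N} \le 1$, Young's inequality bounds $\varrho_N * |r|$ by $C$ in $L_x^2 L_T^\infty$, by $CN^{1/2}$ in $L_{T,x}^\infty$, and by $CN^{-1/2}$ in $L_T^2 L_x^\infty$.
These three bounds imply the others.
Similarly, under \eqref{trans},
\[
\| (\varrho_{N_1} * |\alpha|) (\varrho_{N_2} * |\alpha'|) \|_{L_{T,x}^2} \lesssim N^{-\frac12}
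\]
for all atoms.
For two waves we use Lemma \ref{lem:free} and translation invariance.
Otherwise we put a $Z$-atom in $L^2$ and the other factor in $L^\infty$.

Now let $\| \cdot \|$ be a mixed Lebesgue norm and let $\omega \ge 0$.
Suppose that $\| \omega \cdot (\varrho_N * |\alpha|) \| \le C$ for all atoms.
For $\eta_0 \ge 0$ in the unit ball of the dual mixed norm, $\eta = C^{-1} \varrho_N * (\omega \eta_0)$ is allowed in the definition of $S_{a,N}$.
Hence $\| \omega \cdot (\varrho_N * |v|) \| \le C \| v \|_{S_{a,N}}$.
Taking $\omega=1$ gives the first claim, and applying this to each factor in turn gives \eqref{bil}.
Finally, \eqref{prod} follows from $\| vv' \|_{L_{T,x}^2} \le \| v \|_{L_x^2 L_T^\infty} \| v' \|_{L_x^\infty L_T^2}$.
\end{proof}

The next lemma treats the inhomogeneous equation.
The splitting in its proof is of a well-known type; compare \cite{IK, BIKT}.

\begin{lem} \label{lem:Duh}
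Let $v = U_a(t) f + \int_0^t U_a(t-t') g(t') \, dt'$.
Then
\begin{align*}
\| P_N v \|_{S_{a,N}} &\lesssim \| P_N f \|_{L^2} + \| P_N g \|_{L_T^1 L_x^2}, \\
\| \wt P_N^+ v \|_{S_{a,N}} &\lesssim \| f \|_{L^2} + \| g \|_{Y_N} \qquad (N>1).
\end{align*}
\end{lem}

\begin{proof}
The data and the $L_T^1 L_x^2$ forcing are handled by Minkowski's inequality.
For the $L_x^1 L_T^2$ forcing, Minkowski's inequality and translation invariance reduce the claim to $g = \theta(t) \delta_0(x)$, where $\theta \in L^2$ is supported in $[0,T]$.
Let $\Kc(t,x)$ be the kernel of $U_a(t) \wt P_N^+$.
The Duhamel term is
\[
\int_{t'<t} \Kc(t-t',x) \theta(t') \, dt' = \mathbf{1}_{ax>0} \int_\R \Kc(t-t',x) \theta(t') \, dt' + r(t,x).
\]
The integral over $\R$ equals $U_a(t) f_0$ with $\wh{f_0}(\xi) = \wt\chi_N^+(\xi) \wh\theta(-a\xi^2)$.
Thus $\| f_0 \|_{L^2} \lesssim N^{-1/2} \| \theta \|_{L^2}$.

The remainder $r$ involves $\Kc(t,x)$ only for $axt \le 0$.
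There the phase $x\xi - at\xi^2$ has derivative of modulus $|x|+2|at|\xi$, and integration by parts gives $|\Kc(t,x)| \lesssim N \lr{Nx}^{-2} \lr{N^2t}^{-2}$.
Consequently,
\[
\| r \|_{L_x^2 L_T^\infty} \lesssim N^{-\frac12} \| \theta \|_{L^2}, \qquad \| r \|_{L_{T,x}^2} \lesssim N^{-\frac32} \| \theta \|_{L^2}.
\]
Both terms therefore have $S_{a,N}$ norm $\lesssim N^{-1/2} \| \theta \|_{L^2}$.
\end{proof}

We say that a symbol $\tau(\xi_1,\xi_2)$ has size $\Theta$ at scales $(M,N)$ if it is supported in $|\xi_1| \lesssim M$, $|\xi_2| \lesssim N$, and its weak derivatives satisfy
\[
|\partial_{\xi_1}^{i_1} \partial_{\xi_2}^{i_2} \tau| \lesssim \Theta M^{-i_1} N^{-i_2} \qquad (i_1,i_2 \in \{0,1\}).
\]
The Cauchy-Schwarz inequality with the weight $\lr{Mx_1} \lr{Nx_2}$ shows that $\check\tau$ has $L^1(\R^2)$ norm $\lesssim \Theta$.
Hence $\Op_\tau$ satisfies every H\"older inequality in mixed norms, as well as \eqref{prod}, with an extra factor $\Theta$.

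\begin{lem} \label{lem:res}
The constants $\delta$ and $\rho$ can be chosen so that the following hold for all $j,k,l$.
\begin{enumerate}
\item Let $|\xi_1| \le 4\delta \xi_2$ with $\xi_2>0$.
If $a_l \neq a_j$, then $|\Omega| \sim \xi_2^2$.
If $a_l=a_j$, then $\Omega = \xi_1 \Omega'$, where $\Omega' := a_j (2\xi_2+\xi_1) - a_k|\xi_1|$ and $|\Omega'| \sim \xi_2$.
\item On the region $|\xi| \le 4\delta \max(|\xi_1|,|\xi_2|)$, $(\xi_1,\xi_2) \neq 0$, there is a smooth function $\omega$, homogeneous of degree $-1$, which equals $\xi/\Omega$ for $\xi>0$.
\item Let $\delta N>1$, $\delta N < N_1,N_2 \le N/\delta$, and $\kappa(a_j,a_k,a_l) \le \frac12$.
Then either $|\Omega| \gtrsim N^2$ whenever $\xi \in I_N$, $\xi_1 \in I_{N_1}$, $\xi_2 \in I_{N_2}$, or else $\kappa(a_j,a_k,a_l)=\frac12$ and \eqref{trans} holds with $(a,a')=(a_k,a_l)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is immediate for small $\delta$.
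In (2), $\xi_1$ and $\xi_2$ have opposite signs, and for $\xi>0$ we have
\[
\Omega = a_j \xi^2 - \sgn(\xi_1) (a_k \xi_1^2 - a_l \xi_2^2).
\]
Let $\omega$ be $\xi$ divided by the right hand side.
If $a_k \neq a_l$, the denominator has modulus $\sim \xi_1^2$.
If $a_k=a_l$, then $\omega = (a_j\xi - a_k \sgn(\xi_1)(\xi_1-\xi_2))^{-1}$.
Both are smooth for small $\delta$.
We now fix $\delta$.

In (3), the rescaled frequencies lie in the compact set $\frac12 \le |\xi|/N \le 2$, $\frac{\delta}{2} \le |\xi_i|/N \le \frac{2}{\delta}$.
If $\kappa=0$, then $\Omega$ has no zero there.
Let $\kappa=\frac12$ and $\Delta := a_k|\xi_1| - a_l|\xi_2|$.
If $\Delta=0$, then $\Omega = \xi (a_j|\xi| - a_k|\xi_1|)$, which is nonzero because $\kappa \neq 1$.
By compactness, $N^{-2}|\Omega| + N^{-1}|\Delta| \ge c$ for some $c>0$ independent of $\rho$.
Choose $\rho$ so close to $1$ that $\Delta$ varies by at most $cN/4$ on $I_{N_1} \times I_{N_2}$.
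Then either $|\Delta| \ge cN/4$ on this whole set, or $|\Delta| \le cN/2$ on it.
In the second case, $|\Omega| \ge cN^2/2$.
\end{proof}

\section{Well-posedness for smooth data via the energy method} \label{S:smooth}

The matrix $B(u)$ need not be symmetric, so the usual energy requires a correction.

\begin{lem} \label{lem:smooth}
Assume \eqref{H}.
Every $u_0 \in H^\infty$ has a unique maximal solution $u \in C([0,T^\ast);H^\infty)$.
If $T^\ast<\infty$, then $\| u(t) \|_{H^3}$ is unbounded.
If $u$ and $u'$ are such solutions on $[0,T]$ and are bounded in $H^3$ by $r$, then
\[
\| u(t) \|_{H^k} \le 3 e^{C(k,r)t} \| u(0) \|_{H^k}, \qquad \| (u-u')(t) \|_{L^2} \le 3 e^{C(r)t} \| (u-u')(0) \|_{L^2}
\]
for every integer $k \ge 0$.
\end{lem}

\begin{proof}
For $0 \le \nu \le 1$, set $\Lc^\nu := \dt + A|D|\dx - \nu \dx^2$.
Consider $\Lc^\nu z + V \dx z = f$, where $V = \Lambda + B(y)$ and $y$ is real with $\| y \|_{H^3} + \| \dt y \|_{H^1} \le C(r)$.
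Set $\Sigma_{jl} := V_{jl}/(a_j-a_l)$ if $a_j \neq a_l$, and $\Sigma_{jl} := 0$ otherwise.
Then $V^0 := V - [A,\Sigma] = \sum_a \Pi_a V \Pi_a$ is symmetric by \eqref{H}.
Let $\mathcal{T} := |D|^{-1}(1-P_{\le L})$, with $L=L(r)$ so large that $\| \Sigma \mathcal{T} \|_{L^2 \to L^2} \le \frac12$.
We have
\begin{align*}
\Lc^\nu (\Sigma \mathcal{T} z) ={}& [A,\Sigma] \dx (1-P_{\le L}) z + \Sigma \mathcal{T} (f - V \dx z) + (\dt \Sigma) \mathcal{T} z \\
&+ A [|D|\dx, \Sigma] \mathcal{T} z - \nu [\dx^2,\Sigma] \mathcal{T} z.
\end{align*}
Both commutator terms in the last line are bounded on $L^2$.
Indeed, $\Sigma$ is a constant plus an $H^3$ function, and $\big| \xi|\xi| - \xi'|\xi'| \big| \le |\xi-\xi'| (2|\xi'|+|\xi-\xi'|)$.
Hence $\wt z := z + \Sigma \mathcal{T} z$ satisfies
\begin{equation} \label{energy}
\| \Lc^\nu \wt z + V^0 \dx \wt z \|_{L^2} \lesssim_r \| z \|_{L^2} + \| f \|_{L^2}, \qquad
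\frac{d}{dt} \| \wt z \|_{L^2}^2 \lesssim_r \| \wt z \|_{L^2} \big( \| \wt z \|_{L^2} + \| f \|_{L^2} \big).
\end{equation}

Add $-\nu \dx^2 u$ to the left hand side of \eqref{BO}.
We apply \eqref{energy} to $z = \dx^k u$ with $y=u$, for which $\| f \|_{L^2} \lesssim (1+\| \dx u \|_{L^\infty}) \| u \|_{H^k}$.
We also apply it to $z=u-u'$ with $y = (u+u')/2$.
This gives both estimates, uniformly in $\nu$.

For $\nu>0$, the equation is locally solvable by parabolic theory.
The first estimate gives a lifespan depending only on $\| u_0 \|_{H^3}$, together with uniform $H^k$ bounds.
By \eqref{energy}, solutions with viscosities $\nu$ and $\nu'$ differ by $O(|\nu-\nu'|)$ in $L^2$.
Letting $\nu \to 0$ completes the proof.
\end{proof}

\section{Gauge transformation and normal form} \label{S:main}

Fix $s' \ge s_\ast$.
For $0<\mu \le 1$, we use the weight $m(N) := N^{s_\ast} + \mu N^{s'}$ and the norms
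\begin{gather*}
\| (x_N) \|_{\ell_m^2}^2 := \sum_N m(N)^2 |x_N|^2, \qquad \| f \|_{H_m} := \big\| \| P_N f \|_{L^2} \big\|_{\ell_m^2}, \\
\| v \|_{S_N} := \sum_j \| v^j \|_{S_{a_j,N}}, \qquad \| u \|_{X_T} := \big\| \| u_N \|_{S_N} \big\|_{\ell_m^2}.
\end{gather*}
The space $X_T$ consists of the functions in $C([0,T];L^2(\R;\C^n))$ with finite norm.
By Lemma \ref{lem:S}, $\| u \|_{L_T^\infty H_m} \lesssim \| u \|_{X_T}$.
We allow complex values, extending $Q$ and $B$ complex linearly in each argument, in order to use Cauchy's estimate.

Throughout this section, \eqref{H} holds, $\eps>0$ is small, and
\begin{equation} \label{small}
|\Lambda| + \| R \|_{L^\infty} + \| \xi R \|_{W^{1,\infty}} \le \eps.
\end{equation}
We fix a real function $\varphi$ with spectrum in $[-\rho,\rho]$ and $\| \varphi \|_{L^2} \le \eps$.
An admissible solution is a real solution $u \in C([0,T];H^\infty)$ of \eqref{BO} with $P_1 u(0) = \varphi$ and $\| u \|_{X_T} \le \eps$.
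Implicit constants may depend on $A$, $Q$, and $s'$, but not on $\eps$, $\mu$, $\varphi$, $\Lambda$, or $R$.

\begin{prop} \label{prop:main}
For $f \in H_m$ and $\| u \|_{X_T} \le \eps$, there are functions $\Psi_N(f,u)$, affine in $f$ and holomorphic in $u$, with the following properties.
With $\| \Psi \| := \| \| \Psi_N \|_{S_N} \|_{\ell_m^2}$, we have
\[
\| \Psi(f,u) \| \le C_0 ( \| f \|_{H_m} + \eps^2), \qquad \| \Psi(f,u) - \Psi(f',u) \| \le C_0 \| f-f' \|_{H_m}.
\]
If $u$ is an admissible solution, then $\Psi_N(u(0),u)$ equals $P_N u$ for $\delta N \le 1$ and $P_N^+ u$ for $\delta N>1$.
\end{prop}

Here holomorphic means holomorphic along complex lines.
Every object below is built from bounded multilinear maps of $u$, absolutely convergent series of such maps, and Neumann series.
This property will therefore be clear from the construction.
All estimates hold for any $u$ with $\| u \|_{X_T} \le \eps$.
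The equation is used only to verify identities.

We first note that
\begin{equation} \label{flux}
\big\| \| P_N J(u) \|_{L_{T,x}^2} \big\|_{\ell_m^2} \lesssim \eps^2.
\end{equation}
For the linear terms, this follows from \eqref{small}.
For the products $u_M^k u_L^l$ with $M \le L$, we use \eqref{prod}.
If $M \le L/8$, the spectrum lies in $|\xi| \sim L$, and we sum in $M$ and square sum in $L$.
Otherwise the product has $L_T^2 H_m$ norm $\lesssim m(L) \| u_M \|_{S_M} \| u_L \|_{S_L}$, and the Cauchy-Schwarz inequality applies.
Setting
\[
d_N := \| u_N \|_{S_N} + \| P_N J(u) \|_{L_{T,x}^2} + \eps \mathbf{1}_{N=1},
\]
we thus have $\| d_N \|_{\ell_m^2} \lesssim \eps$.

Fix an eigenvalue $a$ of $A$ and a frequency $N>1/\delta$.
Let $K$ be the largest element of $\D$ with $K \le \delta N$.
We write $\Pi := \Pi_a$ and
\begin{gather*}
v := P_N^+ \Pi u, \qquad \Sc := \dt - ia\dx^2, \qquad \beta(y) := \frac{i}{2a} B_a(y), \\
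\gamma_M := \beta \big( (aD - A|D|) u_M \big), \qquad \gamma := \sum_{1<M \le K} \gamma_M.
\end{gather*}
The operators $\Sc$ and $\Lc_a$ agree on functions with positive spectrum.
By Lemma \ref{lem:S},
\begin{equation} \label{gamma}
\| \gamma \|_{L_x^2 L_T^\infty} \lesssim \eps N^{\frac32}.
\end{equation}

\subsection{The gauge transformation}

\begin{lem} \label{lem:gauge}
There are matrix valued functions $G$, $E$, $F$, depending holomorphically on $u$, such that
\[
\| G \|_{L_{T,x}^\infty} + \| G^{-1} \|_{L_{T,x}^\infty} \lesssim 1, \qquad \| E \|_{L_x^1 L_T^\infty} \lesssim \eps^2, \qquad \| F \|_{L_{T,x}^\infty + L_{T,x}^2} \lesssim \eps,
\]
and $|\dx G| \lesssim \eps + G^\sharp$ for a function $G^\sharp$ with $\| G^\sharp \|_{L_x^2 L_T^\infty \cap L_{T,x}^\infty} \lesssim \eps N^{1/2}$.
If $u$ is an admissible solution, then
\begin{equation} \label{gauge}
-2ia \, \dx G = G \big( \Lambda_a + B_a(u_{\le K}) \big) + E, \qquad \Sc G = G\gamma + F.
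\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: the lowest frequencies.}
Let $\mathcal{W}(t) := \exp(-t\dx (A|D|+\Lambda+R(D)))$ and set
\[
\phi := \mathcal{W}(t) \varphi, \qquad \psi := -\int_0^t \mathcal{W}(t-t') \dx P_1 Q(u,u)(t') \, dt'.
\]
An admissible solution satisfies $u_1 = \phi+\psi$.
The symbol of $\mathcal{W}(t) \dx P_1$ and its time derivative are compactly supported and Lipschitz in $\xi$, uniformly for $|t| \le 1$.
Hence its kernel, multiplied by $\lr{x}$, lies in $L_x^2 L_T^\infty$, and the kernel itself lies in $L_x^1 L_T^\infty$.
It follows that
\[
\| \psi \|_{L_x^1 L_T^\infty} \lesssim \| Q(u,u) \|_{L_{T,x}^1} \lesssim \eps^2.
\]

The function $\phi$ is real, and $\dt \phi = \dx \zeta$ with $\zeta := -(A|D|+\Lambda+R(D))\phi$.
Both $\phi$ and $\zeta$ have spectrum in $[-\rho,\rho]$.
They and their $x$-derivatives are $O(\eps)$ in $L_T^\infty (L^2 \cap L^\infty)$.
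Integrating $\dt \phi$ in time, we also get $\| \phi \|_{L_x^2 L_T^\infty} \lesssim \eps$.

Let $H_1$ solve
\[
\dx H_1 = H_1 \beta(\phi), \qquad H_1(t,0)=I.
\]
By \eqref{H}, $\beta(\phi)$ is skew-Hermitian, so $H_1$ is unitary.
We have $\dx ( (\dt H_1) H_1^{-1}) = H_1 \beta(\dx \zeta) H_1^{-1}$.
An integration by parts gives
\[
(\dt H_1) H_1^{-1} = \Big[ H_1 \beta(\zeta) H_1^{-1} \Big]_0^x - \int_0^x H_1 [\beta(\phi),\beta(\zeta)] H_1^{-1} \, dy = O(\eps).
\]
Also $\dx^2 H_1 = H_1 (\beta(\phi)^2 + \beta(\dx\phi)) = O(\eps)$.
Thus $F_1 := \Sc H_1$ is $O(\eps)$ in $L_{T,x}^\infty$.

\emph{Step 2: the ordered product.}
Set $\beta_1 := \beta(\phi)$ and $\Gamma_1 := 0$.
For $1<M \le K$, set
\begin{gather*}
\beta_M := \beta(u_M), \qquad \Phi_M := \dx^{-1} \beta_M, \qquad \Gamma_M := \gamma_M - \beta(P_M J(u)), \\
H_M := H_{M^-} (I+\Phi_M).
\end{gather*}
Subscripts $<M$ and $\le M$ on $\beta$ and $\Gamma$ denote partial sums.
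Since $\sum_M \| \Phi_M \|_{L^\infty} \lesssim \sum_M M^{-1/2} d_M \lesssim \eps$, all products of factors $I+\Phi_M$ and their inverses are uniformly bounded.
The product rule gives $|\dx H_M| \lesssim \sum_{M' \le M} |\beta_{M'}|$.

With $E_1 := 0$, define recursively
\begin{align*}
E_M &:= E_{M^-} (I+\Phi_M) + H_{M^-} \big( [\beta_{<M},\Phi_M] - \Phi_M \beta_M \big), \\
F_M &:= F_{M^-} (I+\Phi_M) + H_{M^-} \big( [\Gamma_{<M},\Phi_M] - \Phi_M \Gamma_M \big) - 2ia (\dx H_{M^-}) \beta_M.
\end{align*}
By induction, $\dx H_M = H_M \beta_{\le M} + E_M$.
For a solution we have $\Sc \Phi_M = \Gamma_M$, and induction gives $\Sc H_M = H_M \Gamma_{\le M} + F_M$.

Let $1 \le M' \le M$ and $M>1$.
By Lemma \ref{lem:S},
\[
\big\| |\beta_{M'}| |\Phi_M| \big\|_{L_x^1 L_T^\infty} \le \| \beta_{M'} \|_{L_x^2 L_T^\infty} \| \Phi_M \|_{L_x^2 L_T^\infty} \lesssim (M'/M)^{\frac12} d_{M'} d_M.
\]
The products $|\beta_{M'}| |\Phi_M|$, $|\beta_{M'}| |\beta_M|$, and $|\Gamma_{M'}| |\Phi_M|$ obey the same bound in $L_{T,x}^2$.
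To see this, we place the first factor in $L_x^2 L_T^\infty$ and the second in $L_x^\infty L_T^2$.
The one exception is the part $\beta(P_{M'} J(u))$ of $\Gamma_{M'}$, which we place in $L_{T,x}^2$, with $\Phi_M$ in $L_{T,x}^\infty$.
Since $\sum_{M' \le M} (M'/M)^{1/2} d_{M'} d_M \lesssim \eps^2$, the recursions yield
\[
\| E_K \|_{L_x^1 L_T^\infty} + \| E_K \|_{L_{T,x}^2} \lesssim \eps^2, \qquad \| F_K \|_{L_{T,x}^\infty + L_{T,x}^2} \lesssim \eps.
\]
Moreover, $\beta_{\le K} = \beta(\phi+u_{\le K}-u_1)$, so that $\| \dx H_K \|_{L_{T,x}^2} \lesssim \eps$.

\emph{Step 3: conclusion.}
Let $\beta_0 := \frac{i}{2a} \Lambda_a$.
By \eqref{H}, $e^{x\beta_0}$ is unitary and $\beta_0$ commutes with $H_K$.
We set $G := e^{x\beta_0} H_K$ and
\begin{align*}
E &:= -2ia \, e^{x\beta_0} E_K - G B_a(\psi), \\
F &:= e^{x\beta_0} \Big( F_K - H_K \beta \big( (P_{\le K}-P_1) J(u) \big) - 2ia \beta_0 \dx H_K - ia \beta_0^2 H_K \Big).
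\end{align*}
For an admissible solution, $\beta_{\le K} = \beta(u_{\le K}-\psi)$, and \eqref{gauge} follows from Step 2.
The bounds follow from Steps 1 and 2 and \eqref{flux}, with $G^\sharp := \sum_{M \le K} |\beta_M|$.
\end{proof}

\subsection{The normal form}

The terms that remain after the gauge transformation are
\[
\mathcal{N} := -\dx P_N^+ \Pi J(u) + \big( \Lambda_a + B_a(u_{\le K}) \big) \dx v + \gamma v.
\]

\begin{lem} \label{lem:NF}
There are $b=b_N$ and $g=g_N$, with values in $\Pi \C^n$ and depending holomorphically on $u$, such that $b$ has spectrum in $[N/2,2N]$ and
\[
\big\| \| b_N \|_{Z_N} + \| g_N \|_{Y_N} \big\|_{\ell_m^2} \lesssim \eps^2.
\]
If $u$ is an admissible solution, then $\mathcal{N} = \Sc b + g$.
\end{lem}

\begin{proof}
Since $P_N Q(u_{\le K},u_{\le K})=0$, we have $\mathcal{N} = \mathrm{I}+\mathrm{II}+\mathrm{III}+\mathrm{IV}$, where
\begin{align*}
\mathrm{I} &:= -\dx P_N^+ \Pi \big( \Lambda (1-\Pi) u + R(D) u \big), &
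\mathrm{II} &:= \gamma v - [\dx P_N^+, B_a(u_{\le K})] \Pi u, \\
\mathrm{III} &:= -\dx P_N^+ \Pi B(u_{\le K}) (1-\Pi) u, &
\mathrm{IV} &:= -\dx P_N^+ \Pi Q(u_{>K},u_{>K}).
\end{align*}
We work with the $j$-th component, where $a_j=a$.

\emph{The linear term.}
The part of I containing $R$ goes into $g$, and its $L_T^1 L_x^2$ norm is $\lesssim \eps d_N$.
If $a_l \neq a$, a solution satisfies
\[
(a-a_l) \dx P_N^+ u^l = \Sc (D^{-1} P_N^+ u^l) + i P_N^+ J^l(u).
\]
Here $\| D^{-1} P_N^+ u^l \|_{Z_N} + \| P_N^+ J^l(u) \|_{Y_N} \lesssim d_N$.
Since $|\Lambda| \le \eps$, the contribution of I is $O(\eps d_N)$.

\emph{The basic identity.}
Consider a term $\Op_\sigma (u_{N_1}^k, u_{N_2}^l)$ with positive spectrum.
We put $\tau := \sigma \wt\chi_{N_1}(\xi_1) \wt\chi_{N_2}(\xi_2)/(i\Omega)$ and
\begin{equation} \label{bg}
\begin{aligned}
b' &:= \Op_\tau (u_{N_1}^k, u_{N_2}^l), \\
g' &:= \Op_\tau (\dx P_{N_1} J^k(u), u_{N_2}^l) + \Op_\tau (u_{N_1}^k, \dx P_{N_2} J^l(u)).
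\end{aligned}
\end{equation}
For a solution, the product rule gives $\Op_\sigma (u_{N_1}^k, u_{N_2}^l) = \Sc b' + g'$.

Suppose that $N_1 \lesssim N \sim N_2$ and that $\tau$ has size $N^{-1}$ at scales $(N_1,N)$.
We estimate $b'$ in $L_x^2 L_T^\infty$ by placing both factors in $L_x^4 L_T^\infty$, and in $L_{T,x}^2$ by \eqref{prod}.
We estimate $g'$ in $L_x^1 L_T^2$ by placing the factor containing $J$ in $L_{T,x}^2$ and the other factor in $L_x^2 L_T^\infty$.
This gives
\begin{align*}
\| b' \|_{Z_N} &\lesssim \big( N^{-1} (N_1N)^{\frac14} + (N_1/N)^{\frac12} \big) d_{N_1} d_{N_2}, \\
\| g' \|_{Y_N} &\lesssim N^{-\frac32} \big( N_1 N^{\frac12} + N_1^{\frac12} N \big) d_{N_1} d_{N_2}.
\end{align*}
Hence
\begin{equation} \label{NFest}
\| b' \|_{Z_N} + \| g' \|_{Y_N} \lesssim (N_1/N)^{\frac14} d_{N_1} d_{N_2}.
\end{equation}
The sum over $N_1 \lesssim N \sim N_2$ is $O(\eps^2)$ in $\ell_m^2$.

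\emph{Low-high interactions.}
Let $p(\xi) := i\xi \chi_N^+(\xi)$.
The terms II and III are linear combinations of $\Op_\sigma (u_{N_1}^k, u_{N_2}^l)$ with $N_1 \le K$, $N_2 \sim N$, and one of the symbols
\begin{align*}
\sigma &= p(\xi)-p(\xi_2) && (a_l=a), \\
\sigma &= (a\xi_1 - a_k|\xi_1|) \chi_N^+(\xi_2) && (a_l=a, \ N_1>1), \\
\sigma &= p(\xi) && (a_l \neq a).
\end{align*}
On the support of $\tau$, both $\xi$ and $\xi_2$ lie in $[N/2,2N]$, and Lemma \ref{lem:res} (1) applies.
In the first two cases, $\sigma/\Omega$ equals
\[
\frac{1}{\Omega'} \int_0^1 p'(\xi_2+\theta\xi_1) \, d\theta \qquad \text{and} \qquad \frac{(a - a_k \sgn \xi_1) \chi_N^+(\xi_2)}{\Omega'},
\]
respectively.
In the third case, $|\Omega| \sim N^2$.
Thus $\tau$ has size $N^{-1}$ at scales $(N_1,N)$ in all cases.
This includes $N_1=1$, because only one $\xi_1$-derivative is required and the second case does not occur.
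So \eqref{NFest} applies.

\emph{Balanced interactions.}
The term IV is a linear combination of $\dx P_N^+ (u_{N_1}^k u_{N_2}^l)$ with $c_{jkl} \neq 0$ and $N_1,N_2>\delta N$.
Let $L := \max(N_1,N_2)$, and suppose first that $L \le N/\delta$.
If $\kappa(a_j,a_k,a_l) \le \frac12$ and the first alternative of Lemma \ref{lem:res} (3) holds, then $\tau$ has size $N^{-1}$ and \eqref{NFest} applies.
Otherwise we put the whole term into $g$.
By \eqref{bil} if $\kappa=\frac12$, and by \eqref{prod} if $\kappa=1$,
\[
\| \dx P_N^+ (u_{N_1}^k u_{N_2}^l) \|_{L_T^1 L_x^2} \lesssim N^{\kappa} d_{N_1} d_{N_2} \lesssim m(N_1) d_{N_1} d_{N_2} \lesssim \eps d_{N_2}.
\]
This is the only place where the lower bound $m(N) \ge N^{s_\ast}$ is needed.

\emph{High-high interactions.}
Suppose that $L>N/\delta$.
The term vanishes unless $N_1 \sim N_2 \sim L$.
We use \eqref{bg} with $\sigma=p(\xi)$.
By Lemma \ref{lem:res} (2), $\tau = \chi_N^+(\xi) \tau'$, where
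\[
\tau' := \omega(\xi_1,\xi_2) \chi \big( \xi/(\rho\delta L) \big) \wt\chi_{N_1}(\xi_1) \wt\chi_{N_2}(\xi_2)
\]
does not depend on $N$ and has size $L^{-1}$ at scales $(L,L)$.
As before,
\[
\| b' \|_{Z_N} \lesssim (L^{-\frac12} + N/L) d_{N_1} d_{N_2} \lesssim (N/L)^{\frac12} d_{N_1} d_{N_2}.
\]
Moreover, $g' = P_N^+ g''$ with $g''$ independent of $N$.
Placing the factor containing $J$ in $L_{T,x}^2$ and the other factor in $L_T^2 L_x^\infty$, we get $\| g'' \|_{L_T^1 L_x^2} \lesssim d_{N_1} d_{N_2}$.
By Minkowski's inequality and Plancherel's theorem,
\[
\Big( \sum_{N<\delta L} m(N)^2 \big( \| b' \|_{Z_N} + \| P_N^+ g'' \|_{L_T^1 L_x^2} \big)^2 \Big)^{\frac12} \lesssim m(L) d_{N_1} d_{N_2}.
\]
The sum of the right hand side over $N_1 \sim N_2$ is $O(\eps^2)$.
Adding all contributions, we obtain $b$ and $g$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}

For $\delta N \le 1$, we define
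\[
\Psi_N^j := U_{a_j}(t) P_N f^j - \int_0^t U_{a_j}(t-t') \dx P_N J^j(u)(t') \, dt'.
\]
The required bounds follow from Lemma \ref{lem:Duh} and \eqref{flux}.

Let $\delta N>1$.
For an admissible solution, set $w := G(v-b)$.
We have $\Sc v = -\dx P_N^+ \Pi J(u)$, and \eqref{gauge} gives
\begin{align*}
\Sc w &= G \Sc (v-b) - 2ia (\dx G) \dx (v-b) + (\Sc G)(v-b) \\
&= G (\mathcal{N} - \Sc b) + E \dx v + F(v-b) + 2ia (\dx G) \dx b - G\gamma b.
\end{align*}
By Lemma \ref{lem:NF}, this means that $\Sc w = h$, where
\[
h := Gg + E \dx v + F(v-b) + 2ia (\dx G) \dx b - G \gamma b.
\]
For general $u$, we take this formula as the definition of $h$.
Lemmas \ref{lem:S} and \ref{lem:gauge}, \eqref{gamma}, and Bernstein's inequality yield
\begin{align*}
\| E \dx v \|_{Y_N} &\le N^{-\frac12} \| E \|_{L_x^1 L_T^\infty} \| \dx v \|_{L_x^\infty L_T^2} \lesssim \eps^2 d_N, \\
\| F(v-b) \|_{Y_N} &\lesssim \eps \| v-b \|_{L_{T,x}^2 \cap L_T^2 L_x^\infty} \lesssim \eps (d_N + \| b \|_{Z_N}), \\
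\| (\dx G) \dx b \|_{Y_N} &\lesssim \big( \eps + N^{-\frac12} \| G^\sharp \|_{L_x^2 L_T^\infty} \big) N \| b \|_{L_{T,x}^2} \lesssim \eps \| b \|_{Z_N}, \\
\| G\gamma b \|_{Y_N} &\lesssim N^{-\frac12} \| \gamma \|_{L_x^2 L_T^\infty} \| b \|_{L_{T,x}^2} \lesssim \eps \| b \|_{Z_N}.
\end{align*}

We now define
\begin{align*}
\wt w &:= \wt P_N^+ \Big( U_a(t) \big[ G(0) (P_N^+ \Pi f - b(0)) \big] + \int_0^t U_a(t-t') h(t') \, dt' \Big), \\
\Pi \Psi_N(f,u) &:= b + G^{-1} \Big( \wt w + [G,\wt P_N^+] v - (1-\wt P_N^+)(Gb) \Big).
\end{align*}
Let $u$ be an admissible solution and $f=u(0)$.
Then $\wt w = \wt P_N^+ w$.
Since $\wt P_N^+ v = v$, the last two terms in the parentheses add up to $(1-\wt P_N^+) w$.
Hence $\Pi \Psi_N = b+G^{-1}w = v$.

For the estimates, the mean value theorem and translation invariance give
\[
\| [G,\wt P_N^+] v \|_{S_{a,N}} \lesssim N^{-1} \| \dx G \|_{L_{T,x}^\infty} \| v \|_{S_{a,N}} \lesssim \eps d_N.
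\]
We also have $\| b(0) \|_{L^2} \le \| b \|_{Z_N}$ and $\| b \|_{S_{a,N}} \le \| b \|_{Z_N}$.
Lemma \ref{lem:Duh} therefore shows that
\[
\| \Pi \Psi_N \|_{S_{a,N}} \lesssim \| P_N f \|_{L^2} + \| b \|_{Z_N} + \| g \|_{Y_N} + \eps d_N.
\]
Summing over $a$ and using Lemma \ref{lem:NF}, we obtain the first bound.
The datum $f$ enters only through the first term of $\wt w$, which gives the second bound.
\qed

\section{Well-posedness for \eqref{BO} in $H^s$}

\subsection{Proof of Theorem \ref{WP}}

The function $u(-t,-x)$ solves a system of the same type, so we only treat positive times.
For $0<\theta \le 1$, the function $\theta u(\theta^2t,\theta x)$ solves \eqref{BO} with $\Lambda$ and $R$ replaced by $\theta\Lambda$ and $\theta R(\cdot/\theta)$.
Its initial datum has $H^{s_\ast}$ norm at most $\theta^{1/2} r$.

We fix $\eps$ small enough for the arguments below with both $s'=s$ and $s'=3$.
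We then choose $\theta$ so that \eqref{small} holds and the data lie in
\[
\mathcal{B} := \{ f \colon \| f \|_{H^{s_\ast}} \le c \eps^2 \}
\]
with a small constant $c$.
On a subset of $\mathcal{B}$ that is bounded in $H^{s'}$, we can choose one $\mu$ such that $\| f \|_{H_m} \le \eps^2$ throughout.
It suffices to prove the theorem on $[0,1]$ for data in $\mathcal{B}$, with $\xi_0=\rho$.

\emph{The a priori bound.}
Let $u$ be a smooth solution on $[0,T_1]$, where $T_1 \le 1$, with $\| u_0 \|_{H_m} \le \eps^2$.
We take $\varphi = P_1u_0$.
Since $u$ is real, $|P_N u^j| \le 2|P_N^+ u^j|$ for $N>1$.
Hence Proposition \ref{prop:main} shows that
\begin{equation} \label{apriori}
\| u \|_{X_T} \le \eps \quad \Longrightarrow \quad \| u \|_{X_T} \le 4C_0 \eps^2.
\end{equation}
Extension by zero does not increase the $S_{a,N}$ norm.
Applying Lemma \ref{lem:Duh} on $[T,T']$, we therefore get
\[
\| u \|_{X_{T'}} \le \| u \|_{X_T} + C \| u(T) \|_{H_m} + C_u (T'-T) \qquad (0 \le T<T' \le T_1).
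\]
Here $C_u$ depends on high Sobolev norms of $u$ on $[0,T_1]$, and the first term on the right is absent if $T=0$.
Thus $\| u \|_{X_T} \le 4C_0\eps^2$ implies $\| u \|_{X_{T'}} \le C\eps^2 + C_u(T'-T) \le \eps$ for steps $T'-T$ of a fixed small length.
By \eqref{apriori} and induction,
\[
\| u \|_{X_{T_1}} \le 4C_0\eps^2 \le \eps/2.
\]
With $s'=3$, this bounds $u$ in $H^3$ in terms of $\| u_0 \|_{H^3}$.
By Lemma \ref{lem:smooth}, every smooth datum $f \in \mathcal{B}$ has a unique smooth solution $\Sol(f)$ on $[0,1]$.
This proves (1).

\emph{Differences.}
Take $s'=s$.
Let $u$ and $u'$ be the solutions with smooth data $f$ and $f'$ in a bounded subset of $\mathcal{B} \cap H^s$, and assume that $P_1f=P_1f'$.
Both are admissible for the same $\varphi$, and both lie in the ball of radius $\eps/2$ in $X_1$.
The holomorphic map $\Psi(f,\cdot)$ is bounded by $2C_0\eps^2$ on the ball of radius $\eps$.
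By Cauchy's estimate, it has Lipschitz constant at most $4C_0\eps$ on the smaller ball.
Hence
\[
\| u-u' \|_{X_1} \le 2 \| \Psi(f,u) - \Psi(f',u') \| \le 2C_0 \| f-f' \|_{H_m} + 8C_0\eps \| u-u' \|_{X_1}.
\]
We absorb the last term and obtain
\begin{equation} \label{Lip}
\| \Sol(f) - \Sol(f') \|_{C([0,1];H^s)} \le C \| f-f' \|_{H^s} \qquad \text{if } P_1f=P_1f',
\end{equation}
where $C$ depends only on the $H^s$ bound for the data.

\emph{Rough data.}
We use a Bona-Smith argument \cite{BS}.
Let $f \in \mathcal{B} \cap H^s$.
For $L \ge \rho$, we have $P_{\le L} f \in \mathcal{B}$ and $P_1 P_{\le L} f = P_1 f$.
By \eqref{Lip}, $\Sol(P_{\le L} f)$ converges in $C([0,1];H^s)$ as $L \to \infty$.
The limit agrees with $\Sol(f)$ for smooth $f$, and we keep this notation.
It satisfies \eqref{Lip}, which proves (3).
It also solves \eqref{BO}, since the quadratic terms converge in $C([0,1];L^1)$.

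By \eqref{Lip}, the convergence $\Sol(P_{\le L} f) \to \Sol(f)$ is uniform on compact subsets of $\mathcal{B} \cap H^s$.
For fixed $L$, the solutions $\Sol(P_{\le L} f)$ are bounded in $H^3$ uniformly in $f \in \mathcal{B}$.
Lemma \ref{lem:smooth} and interpolation then show that $f \mapsto \Sol(P_{\le L} f)$ is continuous with values in $C([0,1];H^s)$.
Hence $\Sol$ is continuous.
It is the only continuous extension because smooth data are dense.
This proves (2).
\qed

\subsection{Proof of Theorem \ref{GWP}}

Smooth solutions of a Hamiltonian system conserve $\| u \|_{L^2}$ and the energy
\[
\int_\R \Big( \frac12 u \cdot (A|D|+\Lambda+R(D)) u + \frac13 u \cdot Q(u,u) \Big) dx.
\]
We have $\| u \|_{L^3}^3 \lesssim \| u \|_{L^2}^2 \| u \|_{\dot H^{1/2}}$.
Hence the two quantities control $\| u \|_{H^{1/2}}$ if all $a_j$ have the same sign.
In both cases of the theorem, $\| u(t) \|_{H^{s_\ast}}$ is thus bounded in terms of $\| u_0 \|_{H^{s_\ast}}$.
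By Theorem \ref{WP} (2), the bound extends to data in $H^s$.
For fixed $s$, the existence time depends only on this norm.
We can therefore iterate Theorem \ref{WP} with steps of constant length.
\qed

\section{Norm inflation below the thresholds}

We prove Proposition \ref{IP}.
Let $\Omega = \Omega_{312}$.
If $u_0^3=0$, the solution of \eqref{tri} satisfies
\begin{equation} \label{second}
|\wh{u^3}(t,\xi)| = \frac{|\xi|}{2\pi} \left| \int_\R \int_0^t e^{it'\Omega(\xi_1,\xi-\xi_1)} \wh{u_0^1}(\xi_1) \wh{u_0^2}(\xi-\xi_1) \, dt' d\xi_1 \right|.
\end{equation}

Suppose first that $\kappa>0$.
There are $\eta_1,\eta_2$ with $\eta_1\eta_2(\eta_1+\eta_2) \neq 0$ and $\Omega(\eta_1,\eta_2)=0$.
If $\kappa=1$, we can also arrange that $\nabla\Omega(\eta_1,\eta_2)=0$.
Put $\ell := cN^{2\kappa-2}$ with a small $c=c(t)>0$.
By Taylor's formula, $|t\Omega| \le 1$ whenever $|\xi_i - N\eta_i| \le \ell$ for $i=1,2$.
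We take the real data
\[
\wh{u_0^i}(\xi) := \lr{N\eta_i}^{-s} \ell^{-\frac12} \big( \mathbf{1}_{|\xi-N\eta_i| \le \ell} + \mathbf{1}_{|\xi+N\eta_i| \le \ell} \big) \qquad (i=1,2),
\]
which are bounded in $H^s$.
Let $|\xi - N(\eta_1+\eta_2)| \le \ell$ and let $N$ be large.
Only the intervals around $N\eta_1$ and $N\eta_2$ contribute to \eqref{second}, and there $\operatorname{Re} e^{it'\Omega} \ge \cos 1$.
Consequently,
\[
|\wh{u^3}(t,\xi)| \gtrsim |t| N^{1-2s}, \qquad \| u^3(t) \|_{H^s} \gtrsim |t| N^{1-s} \ell^{\frac12} \gtrsim_t N^{\kappa-s}.
\]

Suppose next that $a_3=a_1$.
Following \cite{MST}, we use the same data with $(\eta_1,\eta_2)=(1,0)$ and $\ell = c/N$.
For $|\xi_1-N| \le \ell$ and $|\xi_2| \le \ell$, we have $\Omega = O(N\ell)$.
The same computation gives $\| u^3(t) \|_{H^s} \gtrsim |t| N \ell^{1/2} \gtrsim_t N^{1/2}$.

In both cases, we divide the data by $\log N$.
They then tend to zero in $H^s$, while $u^3$ is divided only by $(\log N)^2$.
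\qed

\end{document}
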